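\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}
\title{On the Test Error of Deep Neural Networks\\ near the Interpolation Threshold: Tangent Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limiting test error of a fully connected network of any fixed depth, linearized in all its parameters at a Gaussian initialization and fitted by ridge regression, when the number of samples is proportional to the number of parameters. The target is an arbitrary function on the sphere with bounded fourth moment. Earlier exact results for such linearized models either train only the last layer or stay away from this scale. The difficulty is that the features are products of forward and backward signals, which depend on the same weights. We express the covariances of these signals through Jacobians and remove the dependence by the idea that Pastur used for the singular values of a single Jacobian. The resulting formula establishes double descent at every depth: as the ridge parameter vanishes, the error develops a singularity exactly where the numbers of samples and parameters are equal.
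\end{abstract}

\section{Introduction}

The test error of a neural network is often found to have a sharp peak where the network becomes just able to fit its training set \cite{BHMM,Na}. Random matrix theory explains this \emph{double descent} for linear regression \cite{HMRT} and for networks in which only the last layer is trained \cite{BPH,HLM,MM,SCDL}. We consider deep networks in which all layers are trained, in the tangent regime of \cite{COB,JGH}.

Take a network with input dimension $n_0$ and hidden widths $n_1,\dots,n_L$, and put $N=n_0+\dots+n_L$. Its output $f(x)$ is defined by $h^0=x$ and
\begin{equation}\label{fw}
y^l=W^lh^{l-1}+b^l,\quad h^l=\varphi(y^l),\quad f(x)=N^{-1/2}\langle a,h^L\rangle+b^{L+1},
\end{equation}
where $W^l=N^{-1/2}\Theta^l$ is $n_l\times n_{l-1}$ and $\varphi$ acts on each coordinate. At initialization the entries of $\Theta^l$, $b^l$ and $a$ are independent centered Gaussian variables of variances $\sigma_l^2>0$, $\sigma_b^2\ge0$ and $1$. The backward signals are
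\begin{equation}\label{bw}
\beta^L=a,\qquad \delta^l=\varphi'(y^l)\beta^l,\qquad \beta^{l-1}=(W^l)^T\delta^l ,
\end{equation}
with coordinatewise products. If $P$ is the total number of parameters, the gradient of $Nf$ in all of them is the \emph{tangent feature vector}
\begin{equation}\label{psi}
\psi(x)=\Big((\delta^l\otimes h^{l-1})_{l=1}^L,\ (N^{1/2}\delta^l)_{l=1}^L,\ N^{1/2}h^L,\ N\Big)\in\R^P .
\end{equation}

The training inputs $x_1,\dots,x_m$ are independent and uniform on the sphere of radius $n_0^{1/2}$. The labels are $t_\mu=f_*(x_\mu)+\varepsilon_\mu$, where $f_*$ is non-random and the $\varepsilon_\mu$ are i.i.d., centered, of variance $\sigma^2$. Inputs, noise and network are independent. For $\lambda>0$ put
\begin{equation}\label{ridge}
\widehat\theta=\arg\min_{\theta\in\R^P}\Big\{\frac1m\sum_{\mu=1}^m\big(t_\mu-\langle\theta,\psi(x_\mu)\rangle\big)^2+\lambda|\theta|^2\Big\}.
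\end{equation}
We seek the limit of the test error
\begin{equation}\label{err}
\Err_N=\E_x\big(f_*(x)-\langle\widehat\theta,\psi(x)\rangle\big)^2
\end{equation}
when $L$ is fixed and
\begin{equation}\label{reg}
N\to\infty,\qquad n_l/N\to\alpha_l>0,\qquad m/P\to\rho\in(0,\infty).
\end{equation}
Thus $m$ is of order $N^2$, and $\rho=1$ is the expected position of the peak.

For $L=1$, Adlam and Pennington \cite{AP} computed the test error with $m$ of order $N$ and pointed to a further peak on the scale \eqref{reg}. Montanari and Zhong \cite{MZ} showed, also for $L=1$, that the error is that of the infinite-width kernel when $P/m$ exceeds a power of $\log N$. Errors of such kernels with $m\asymp N^2$ are computed in \cite{XHMLP}. The closest work is that of Benigni and Paquette \cite{BP}. They found the limiting spectrum of the tangent kernel matrix in the regime \eqref{reg} for $L=1$, and they record that double descent remains open for general multilayer networks. Feature learning on this scale has been analysed for one hidden layer with quadratic activation, see e.g.\ \cite{MBB}. We know of no earlier formula for \eqref{err} in the regime \eqref{reg}, even for $L=1$. The aim of this paper is to prove one for all $L$.

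There are two obstacles. First, the spectrum of the kernel matrix does not determine \eqref{err}: one must also know how the target is placed relative to the eigenfunctions of the kernel. Second, the two factors in $\delta^l\otimes h^{l-1}$ are nonlinear functions of the same input and the same weights. Their correlations have to be found to order $N^{-1/2}$, which a law of large numbers for the signals does not give.

Our starting point is the idea of Pastur \cite{Pa}. In the Jacobian of a network, the diagonal factors $\diag\varphi'(y^l)$ depend on the weights so weakly that, in normalized traces, they may be replaced by independent ones. We apply this to a problem in which no Jacobian is visible at first. Gaussian interpolation writes the covariance of the signals \eqref{fw}--\eqref{bw} as an average of products of two Jacobians at correlated inputs. This turns correlations of order $N^{-1/2}$ into normalized traces, and the replacement makes them computable. For the replacement itself we use Gaussian conditioning \cite{Bo}, as in Yang's extension \cite{Ya} of the freeness of Jacobians to backward signals. The first obstacle is overcome by rotation invariance, which reduces the dependence on the target to one more trace. A related dimension count for two-layer networks appears in \cite{GMMM}.

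Section 2 states the result and derives it from a formula for ridge regression and from limit theorems for the features. These are proved in Section 3.

\section{Main Result and its Proof}

The answer involves two probability measures $\nu$ and $\pi$ on $[0,\infty)$, which depend on the architecture but not on $\rho$, $\lambda$ or $f_*$. We construct them first.

A typical neuron of layer $l\ge1$ is described by $u=(y,\beta)=\bar u+\tilde u$. Here $\bar u=(\bar y,\bar\beta)$ is the part that does not vary with the input, and $\tilde u=(\tilde y,\tilde\beta)$. The four components are independent centered Gaussian variables of variances $\bar q_l,\bar r_l,\tilde q_l,\tilde r_l$. Put
\begin{equation}\label{Phi}
(h,\delta)=\Phi(u)=(\varphi(y),\varphi'(y)\beta).
\end{equation}
A tilde over $\E$, $\Var$ or $\Cov$ means that $\bar u$ is held fixed. The variances are given by $\bar q_1=\sigma_b^2$, $\tilde q_1=\sigma_1^2\alpha_0$, $\bar r_L=1$, $\tilde r_L=0$ and
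\begin{equation}\label{qr}
\begin{aligned}
\bar q_{l+1}&=\sigma_b^2+\sigma_{l+1}^2\alpha_l\,\E(\widetilde\E h)^2,&\quad \tilde q_{l+1}&=\sigma_{l+1}^2\alpha_l\,\E\widetilde\Var\, h,\\
\bar r_{l-1}&=\sigma_l^2\alpha_l\,\E(\widetilde\E\delta)^2,&\tilde r_{l-1}&=\sigma_l^2\alpha_l\,\E\widetilde\Var\,\delta,
\end{aligned}
\end{equation}
where $h,\delta$ refer to layer $l$. Define the $2\times2$ matrix functions of $(l,\bar u)$
\begin{equation}\label{DV}
\bar D=\widetilde\E\,\nabla\Phi(u),\qquad V=\widetilde\Cov\big(\Phi(u)-\bar D\tilde u\big),
\end{equation}
and set them to zero on layer $0$. Their rows and columns are labelled $h,\delta$.

Choose the layer $l\in\{0,\dots,L\}$ at random with probabilities $\alpha_l$. Let $\cD_0$ be the algebra of bounded functions of $(l,\bar u)$, and $p_l\in\cD_0$ the indicator of layer $l$. Let $(\cA_0,\tau)$ be the tracial von Neumann algebra generated by $\cD_0$ and a circular element $w$ of variance $1$ that is free from it (see \cite{MS}). Put
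\begin{gather}
W=\sum_{l=1}^L\sigma_lp_lwp_{l-1},\qquad \bW=\diag(W,W^*),\qquad e=\diag(p_0,0),\notag\\
R=(1-\bar D\bW)^{-1},\qquad C=R(e+V)R^*.\label{C}
\end{gather}
Since $\bar D\bW$ is nilpotent, $R$ is a polynomial. The entries of $C$ may be unbounded, but they lie in every $L^p(\tau)$, $p<\infty$.

Adjoin to $\cA_0\otimes\cA_0$ a self-adjoint unitary $\mathsf F$ with $\mathsf F(A\otimes B)\mathsf F=B\otimes A$. Extend the trace by $\widehat\tau(X+Y\mathsf F)=(\tau\otimes\tau)(X)$. Put
\begin{equation}\label{S}
\Pi=\sum_{l=1}^Lp_l\otimes p_{l-1},\qquad S(C)=\Pi\big[C^{\delta\delta}\otimes C^{hh}+(C^{\delta h}\otimes C^{h\delta})\mathsf F\big]\Pi .
\end{equation}
For $C\ge0$ this operator is positive (see \eqref{comp}). The measures $\nu$ and $\pi$ are defined by requiring that, for all $\kappa>0$,
\begin{align}
\int\frac{\omega\,\nu(d\omega)}{\omega+\kappa}&=\frac1{\widehat\tau(\Pi)}\,\widehat\tau\big(S(C)(S(C)+\kappa)^{-1}\big),\label{nu}\\
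\int\frac{\omega\,\pi(d\omega)}{\omega+\kappa}&=\frac2{\alpha_0^2}\,\widehat\tau\big(S(CeC)(S(C)+\kappa)^{-1}\big).\label{pi}
\end{align}
Their existence is part of Lemma \ref{l:spec}.

Finally, let $f_*=\sum_kf_k$ be the expansion in spherical harmonics. Put $F_2=\|f_2\|^2$ and $F_3=\sum_{k\ge3}\|f_k\|^2$, with norms in $L^2$ of the uniform probability measure.

\begin{theorem}\label{t:main}
Let $\varphi\in C^3(\R)$ be non-affine, with $\varphi',\varphi'',\varphi'''$ bounded. Assume that $\sigma_b>0$ or that $\varphi$ is monotone, and that $\E f_*(x)^4$ and $\E\varepsilon_1^4$ are bounded in $N$. Fix $\lambda>0$ and define $\kappa>0$ and $\gamma\in[0,1)$ by
\begin{equation}\label{kap}
1-\frac\lambda\kappa=\frac1\rho\int\frac{\omega\,\nu(d\omega)}{\omega+\kappa},\qquad
\gamma=\frac1\rho\int\frac{\omega^2\,\nu(d\omega)}{(\omega+\kappa)^2}.
\end{equation}
Then, in the regime \eqref{reg}, $\Err_N-\Err(\rho,\lambda)\to0$ in probability, where
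\begin{equation}\label{main}
\Err(\rho,\lambda)=\frac1{1-\gamma}\Big(F_2\int\frac{\kappa^2\,\pi(d\omega)}{(\omega+\kappa)^2}+F_3+\sigma^2\Big)-\sigma^2 .
\end{equation}
\end{theorem}

\begin{corollary}\label{c:dd}
Fix $F_2,F_3$ and $\sigma$. For $\rho\ne1$ the limit $\Err(\rho,0)=\lim_{\lambda\downarrow0}\Err(\rho,\lambda)$ is finite. For $\rho>1$,
\begin{equation}\label{under}
\Err(\rho,0)=\frac{\rho}{\rho-1}\big(F_2\,\pi(\{0\})+F_3+\sigma^2\big)-\sigma^2 .
\end{equation}
For $\rho<1$ it is given by \eqref{main}, with $\kappa>0$ the root of $\int\omega(\omega+\kappa)^{-1}\nu(d\omega)=\rho$, and it tends to $F_2+F_3$ as $\rho\downarrow0$. If $F_3+\sigma^2>0$, then $\Err(\rho,0)\to\infty$ as $\rho\to1$ from either side.
\end{corollary}

\begin{remark}
(i) At every depth, the affine part of the target is learned perfectly and the part of degree at least $3$ acts as noise. The quadratic part is learned to an extent described by $\pi$.

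(ii) Let $\varphi$ be odd and $\sigma_b=0$. Then $\bar y=0$, and by parity $\bar D$ and $V$ are diagonal. Hence $C^{\delta h}=0$ and $\pi$ is the unit mass at $0$. The blocks of $S(C)$ then have the Kronecker form proposed as an approximation in \cite{MG}. If also $L=1$, then $\nu$ is the law of $a_1^2\Var\varphi'(y)$. The term with $\mathsf F$, present in general, was identified for $L=1$ in \cite{BP}.

(iii) Let $\vartheta_0$ be the initial parameters, and replace $\langle\theta,\psi(x)\rangle$ in \eqref{ridge}--\eqref{err} by the nonlinear model $A[f(x;\vartheta_0+N\theta/A)-f(x;\vartheta_0)]$, as in \cite{COB}. For fixed $N$ it converges to $\langle\theta,\psi(x)\rangle$ as $A\to\infty$, uniformly in $x$ and bounded $\theta$. Its global minimizers are bounded by the penalty, so they converge to $\widehat\theta$. Thus \eqref{main} holds for them too, if $A$ grows fast enough with $N$.

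(iv) We do not treat feature learning or nonsmooth activations. In Corollary \ref{c:dd} the limit $\lambda\downarrow0$ is taken after $N\to\infty$.
\end{remark}

Below, $\lesssim$ hides constants independent of $N$. We write $\|\cdot\|$, $\|\cdot\|_{HS}$, $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. For a large constant $c_0$ the event
\[
\Omega_N=\Big\{\max_l\|W^l\|\le c_0,\ \ |a|^2+\sum_{l\le L}|b^l|^2\le c_0N\Big\}
\]
has probability tending to $1$, and all bounds on the network are understood on it. There $|h^l|^2+|\delta^l|^2\lesssim N$ and $|\psi|^2\lesssim N^2$ on the sphere. Define $\Psi:\R^P\to L^2$ by $\Psi\theta=\langle\theta,\psi(\cdot)\rangle$, and put
\[
\Sigma=\Psi^*\Psi=\E_x\psi\psi^T,\qquad \cK=\Psi\Psi^*.
\]
Let $Q_k$ be the projection on the space $H_k$ of harmonics of degree $k$. Let $\nu_N$ be the normalized counting measure of the eigenvalues of $\Sigma$, and put $\pi_N(\Delta)=\Tr Q_2\mathbf 1_\Delta(\cK)/\dim H_2$.

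\begin{proof}[Proof of Theorem \ref{t:main}]
The first equation in \eqref{kap} has a unique root by monotonicity, and $\gamma\le1-\lambda/\kappa$. By Lemma \ref{l:conc}, Theorem \ref{t:ridge} applies conditionally on the network, outside an event of vanishing probability. By Lemma \ref{l:spec}, $\nu_N\to\nu$, so the numbers $\kappa_m,\gamma_m$ of that theorem tend to $\kappa,\gamma$. Its population minimizer satisfies $f_*-\Psi\theta_m=\kappa_m(\cK+\kappa_m)^{-1}f_*$. Therefore
\begin{equation}\label{red}
\Err_N+\sigma^2=\frac{\|Bf_*\|^2+\sigma^2}{1-\gamma}+o_P(1),\qquad B=\kappa(\cK+\kappa)^{-1}.
\end{equation}
Note that $0\le B\le1$. We examine three parts of $f_*$.

\emph{Degrees $0$ and $1$.} Write $f_0+f_1=f_0+\langle v,x\rangle$, where $|v|=\|f_1\|$. For any $g\in L^2$,
\[
\|Bg\|^2\le\langle g,Bg\rangle=\min_\theta\big\{\|g-\Psi\theta\|^2+\kappa|\theta|^2\big\}.
\]
By Lemmas \ref{l:spec} and \ref{l:atom}, $N^{-1}\langle\delta^1(x),\delta^1(x')\rangle$ tends in probability to a constant $\varrho>0$ for independent $x,x'$. Let $\bar\delta=\E_x\delta^1(x)$. Choose $\theta$ with last coordinate $f_0/N$, with first-layer block $\bar\delta\otimes v/(N\varrho)$, and zero elsewhere. Then $|\theta|^2\lesssim N^{-1}$ and
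\[
\Psi\theta-f_0-f_1=\langle v,x\rangle\Big(\frac{\langle\bar\delta,\delta^1(x)\rangle}{N\varrho}-1\Big).
\]
The bracket is bounded and tends to $0$ in probability, while $\E\langle v,x\rangle^4\lesssim1$. Hence $\|B(f_0+f_1)\|=o_P(1)$.

\emph{Degrees at least $3$.} For $O\in SO(n_0)$, replacing $\Theta^1$ by $\Theta^1O$ preserves the law of the network. It changes the kernel $\langle\psi(x),\psi(x')\rangle$ to $\langle\psi(Ox),\psi(Ox')\rangle$. So $\E(1-B)$ commutes with rotations, and by Schur's lemma it acts as a scalar on each $H_k$. Since $\Tr(1-B)\le P$, this scalar is at most $P/\dim H_k$, which is $\lesssim N^{-1}$ uniformly in $k\ge3$. With $f_{\ge3}=\sum_{k\ge3}f_k$ we get
\[
\E\|(1-B)f_{\ge3}\|^2\le\E\langle f_{\ge3},(1-B)f_{\ge3}\rangle\lesssim N^{-1}.
\]
As $B$ is symmetric and $f_2\perp f_{\ge3}$, this also gives $\langle Bf_2,Bf_{\ge3}\rangle=o_P(1)$.

\emph{Degree $2$.} By the same invariance we may replace $f_2(x)=x^TAx$, $\Tr A=0$, by $f_2^O(x)=x^TOAO^Tx$, with $O$ Haar distributed and independent of the network. Given the network, Schur's lemma yields
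\[
\E_O\|Bf_2^O\|^2=F_2\int\frac{\kappa^2\,\pi_N(d\omega)}{(\omega+\kappa)^2}.
\]
The function $O\mapsto\|Bf_2^O\|^2$ is $4F_2$-Lipschitz for the Hilbert--Schmidt distance. The Poincar\'e constant of $SO(n_0)$ is $O(1/n_0)$ \cite{Me}, so its variance is $O(1/N)$. Finally $\pi_N\to\pi$ by Lemma \ref{l:spec}. Inserting the three parts in \eqref{red} proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dd}]
By Lemma \ref{l:atom}, $\nu(\{0\})=0$. If $\rho>1$, then \eqref{kap} gives $\kappa\le\lambda\rho/(\rho-1)$. So $\kappa\to0$ and $\gamma\to1/\rho$ as $\lambda\downarrow0$, which is \eqref{under}.

If $\rho<1$, then $\kappa$ decreases to the stated root. With $U=\omega/(\omega+\kappa)$, the limit of $\gamma$ is $\int U^2d\nu/\int Ud\nu<1$. As $\rho\uparrow1$ we have $\kappa\to0$, and this ratio tends to $1$. As $\rho\downarrow0$ we have $\kappa\to\infty$. Then $\kappa\int Ud\nu\to\int\omega\,d\nu\in(0,\infty)$ and $\kappa\int U^2d\nu\to0$, so the ratio tends to $0$.
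\end{proof}

\section{Auxiliary Results}

We begin with the passage from the sample to the population. The formula below is known for independent coordinates \cite{HMRT} and under other concentration hypotheses \cite{MiS}. We need a version that permits unbounded $\|\Sigma\|$ and an arbitrary dependence of the label on the features. The proof uses the standard leave-one-out method, cf.\ \cite{LLC}.

\begin{theorem}\label{t:ridge}
Let $(\psi_\mu,t_\mu)$, $\mu\le m$, be independent copies of $(\psi,t)\in\R^P\times\R$, and let $\Sigma=\E\psi\psi^T$. Assume that $P\le c_1m$, $|\psi|^2\le c_1m$, $\E t^4\le c_1$, and
\begin{equation}\label{qf}
\mathbf P\big\{|\psi^TA\psi-\Tr A\Sigma|>m^{7/8}\big\}\le m^{-4}
\end{equation}
for every non-random symmetric $A$ with $\|A\|\le1$. Fix $\lambda>0$, put $\cL(\theta)=\E(t-\langle\theta,\psi\rangle)^2$, and define $\kappa_m>0$ and $\gamma_m$ by
\[
1-\lambda/\kappa_m=m^{-1}\Tr\Sigma(\Sigma+\kappa_m)^{-1},\qquad\gamma_m=m^{-1}\Tr\Sigma^2(\Sigma+\kappa_m)^{-2}.
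\]
Let $\theta_m$ minimize $\cL(\theta)+\kappa_m|\theta|^2$. Then the estimator \eqref{ridge} satisfies
\[
\cL(\widehat\theta)-\cL(\theta_m)/(1-\gamma_m)\to0\quad\text{in probability as }m\to\infty,
\]
uniformly over distributions obeying these assumptions.
\end{theorem}

\begin{proof}
Let $\widehat\cL$ and $\widehat\Sigma$ be the empirical versions of $\cL$ and $\Sigma$. Put $T(s)=m^{-1}\Tr\Sigma(s\Sigma+\lambda)^{-1}$. For $\eta\in[0,1]$ let $g=g(\eta)\in(0,1]$ solve
\begin{equation}\label{g}
g+gT(g+\eta)=1.
\end{equation}
The left side has derivative at least $1$ in $g$. Also $g\gtrsim1$, because $T\lesssim1$. Define
\[
H(\eta)=\min_\theta\{\widehat\cL+\eta\cL+\lambda|\theta|^2\},\qquad \bar H(\eta)=\min_\theta\{(g+\eta)\cL+\lambda|\theta|^2\},
\]
with minimizers $\widehat\theta_\eta$ and $\bar\theta_\eta$. Then $H'(0)=\cL(\widehat\theta)$. We compare $H$ with $\bar H$ and then differentiate.

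In Steps 1--3 let $\eta_0\le\eta\le2\eta_0$, where $\eta_0=m^{-1/32}$, and put $\epsilon=m^{-1/8}$. We drop the subscript $\eta$. Let $G=(\widehat\Sigma+\eta\Sigma+\lambda)^{-1}$. A superscript $\mu$ means that the $\mu$th term is deleted from the empirical sums. Put $k_\mu=m^{-1}\psi_\mu^TG^\mu\psi_\mu\lesssim1$.

\emph{Step 1: the trace.} The rank-one formula and $G^\mu\Sigma G^\mu\le G^\mu/\eta$ give
\begin{equation}\label{r1}
G\le G^\mu,\qquad m^{-1}\Tr\Sigma(G^\mu-G)\le(\eta m)^{-1}.
\end{equation}
Let $\bar k=\E\,m^{-1}\Tr\Sigma G$. By the Efron--Stein inequality and \eqref{qf}, both $m^{-1}\Tr\Sigma G^1$ and $k_1$ are within $O(\epsilon)$ of $\bar k$ in $L^2$.

Put $\bar g=(1+\bar k)^{-1}$ and $\bar G=((\bar g+\eta)\Sigma+\lambda)^{-1}$, so that $\|\bar G\Sigma\|\lesssim1$. From $G-\bar G=G(\bar g\Sigma-\widehat\Sigma)\bar G$,
\[
\bar k-T(\bar g+\eta)=\frac{\bar g}m\,\E\Tr\Sigma\bar G\Sigma G-\frac1m\E\frac{\psi_1^T\bar G\Sigma G^1\psi_1}{1+k_1}.
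\]
Replacing $(1+k_1)^{-1}$ by $\bar g$ costs $O(\epsilon)$. What remains is $O((\eta m)^{-1})$, by \eqref{r1} and $\Sigma\bar G\Sigma\lesssim\Sigma$. Thus $\bar g$ solves \eqref{g} up to $O(\epsilon)$, and so $\bar k=k+O(\epsilon)$ with $k=1/g-1$.

\emph{Step 2: the mean of $H$.} Let $r_\mu,\widehat r_\mu,r_\mu^\mu$ be the residuals at the $\mu$th sample of $\bar\theta,\widehat\theta,\widehat\theta^\mu$. Let $\cL(\theta,\theta')=\E(t-\langle\theta,\psi\rangle)(t-\langle\theta',\psi\rangle)$. The first-order conditions of the two problems give
\begin{align*}
H&=m^{-1}\sum_\mu\widehat r_\mu r_\mu+\eta\cL(\widehat\theta,\bar\theta)+\lambda\langle\widehat\theta,\bar\theta\rangle,\\
\bar H&=(g+\eta)\cL(\widehat\theta,\bar\theta)+\lambda\langle\widehat\theta,\bar\theta\rangle .
\end{align*}
Since $r_1^1=(1+k_1)\widehat r_1$ and $\E r_1^1r_1=\E\cL(\widehat\theta^1,\bar\theta)$, we obtain
\begin{equation}\label{EH}
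\E H-\bar H=g\,\E\{\widehat r_1r_1(k-k_1)\}+g\,\E\{\cL(\widehat\theta^1,\bar\theta)-\cL(\widehat\theta,\bar\theta)\}.
\end{equation}
Comparison with $\theta=0$ shows that $\E\widehat r_1^2$, $\E r_1^2$ and $|\bar\theta|$ are $O(1)$. Hence also $\E r_1^4\lesssim m^2$.

Split $k_1-k$ at $m^{-1}\Tr\Sigma G^1$. The part $m^{-1}\Tr\Sigma G^1-k$ is independent of $r_1$ and is $O(\epsilon)$ in $L^2$. The other part is bounded, and is $O(\epsilon)$ outside an event of probability $m^{-4}$. So $\E r_1^2(k_1-k)^2\lesssim\epsilon^2$, and the first term of \eqref{EH} is $O(\epsilon)$. The second is $O(m^{-1/2})$, because
\[
\widehat\theta-\widehat\theta^1=m^{-1}G^1\psi_1\widehat r_1,\qquad \E r_1\psi_1=\lambda\bar\theta/(g+\eta).
\]

\emph{Step 3: the variance of $H$.} We have $0\le H-H^1\le m^{-1}(r_1^1)^2$. Put $\theta=\widehat\theta^1$ and $Y=1+m^{-1}\sum_{\mu>1}t_\mu^2$. Then $\E Y^2\lesssim1$ and $|\theta|^2+\eta\,\theta^T\Sigma\theta\lesssim Y$. Apply \eqref{qf} to $A=\theta\theta^T/|\theta|^2$, conditionally on the other samples:
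\[
\E_1\langle\theta,\psi_1\rangle^4\le(\theta^T\Sigma\theta+\epsilon m|\theta|^2)\,\theta^T\Sigma\theta+c_1^2m^{-2}|\theta|^4\lesssim Y^2\epsilon m/\eta .
\]
The Efron--Stein inequality gives $\Var H\lesssim\epsilon/\eta$. Since $\epsilon+(\epsilon/\eta_0)^{1/2}=o(\eta_0)$, Steps 2 and 3 imply
\begin{equation}\label{quot}
\frac{H(2\eta_0)-H(\eta_0)}{\eta_0}=\frac{\bar H(2\eta_0)-\bar H(\eta_0)}{\eta_0}+o_P(1).
\end{equation}

\emph{Step 4: the derivatives.} Differentiating \eqref{g} gives $1+g'=(1-\gamma(\eta))^{-1}$, where
\[
\gamma(\eta)=g^2m^{-1}\Tr\Sigma^2((g+\eta)\Sigma+\lambda)^{-2}\le1-g .
\]
Hence $\bar H'(\eta)=\cL(\bar\theta_\eta)/(1-\gamma(\eta))$. In the eigenbasis of $\Sigma$ one sees that this is Lipschitz in $\eta$, uniformly in $m$. As $g(0)=\lambda/\kappa_m$, the right side of \eqref{quot} is $\cL(\theta_m)/(1-\gamma_m)+o_P(1)$.

For the left side we use the matrix Chernoff bound \cite{Tr}: if independent $P\times P$ matrices satisfy $0\le Y_\mu\le\zeta$ and $\sum\E Y_\mu=1$, then $\sum Y_\mu\ge1/2$ with probability at least $1-Pe^{-1/(8\zeta)}$. Take
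\[
Y_\mu=m^{-1}(\Sigma+\ell)^{-1/2}(\psi_\mu\psi_\mu^T+\ell)(\Sigma+\ell)^{-1/2},\qquad \ell=\log^2m ,
\]
so that $\zeta\lesssim1/\ell$. With probability tending to $1$ we get $\Sigma\lesssim\ell(\widehat\Sigma+\lambda)$, and so $\|\Sigma^{1/2}G\Sigma^{1/2}\|\lesssim\ell$ for all $\eta\ge0$. Now $H'(\eta)=\cL(\widehat\theta_\eta)$ and $H''=-2v^TGv$, where $v=\E\{(t-\langle\theta,\psi\rangle)\psi\}$ at $\theta=\widehat\theta_\eta$. By the Schwarz inequality $vv^T\le H'\Sigma$, so $|H''|\lesssim\ell H'$. Thus the left side of \eqref{quot} is $H'(0)(1+O(\eta_0\ell))$, which completes the proof.
\end{proof}

We turn to the features. Collect all neurons in $\R^N$, let $p_l$ be the coordinate projection on layer $l$, and let $W$ be the $N\times N$ matrix with blocks $W^l$. We write $\bW$, $e$, $\Pi$ and $S(\cdot)$ also for the finite versions of \eqref{C} and \eqref{S}, with $\mathsf F$ the flip of $\R^N\otimes\R^N$. Put $z=(h,\delta)$ and $u=(y,\beta)$ in $\R^{2N}$. Then $u=\bW z+(b,a)$. On layer $0$ we set $z=(x,0)$, and on the other layers $z=\Phi(u)$ at each neuron.

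The map $x\mapsto z$ is not uniformly Lipschitz, since $\beta$ has large coordinates. For $M\ge1$ fix a smooth odd function $\chi$, constant near $\pm\infty$, with $\chi(\beta)=\beta$ for $|\beta|\le M$, $|\chi|\le2M$ and $0\le\chi'\le1$. The \emph{clipped} signals are obtained by using
\[
\Phi_M(u)=(\varphi(y),\varphi'(y)\chi(\beta))
\]
in place of $\Phi$. The same change in \eqref{qr}--\eqref{C} defines $C_M$. In the next two lemmas everything is clipped and the subscript $M$ is omitted.

The first lemma is the replacement of dependent diagonal matrices by independent ones. It extends the principle of \cite{Pa} to several inputs and to backward signals. It is a case of the results of \cite{Ya}, and we include a short proof.

\begin{lemma}\label{l:dec}
Let $x_1,\dots,x_k\in\R^{n_0}$ be independent of the network, with $\langle x_i,x_j\rangle/n_0\to c_{ij}$ in probability for constants $c_{ij}$. For each $l\ge1$ let $(y^l_j)_{j\le k}$ and $(\beta^l_j)_{j\le k}$ be independent centered Gaussian vectors, with $(h^l_j,\delta^l_j)=\Phi(y_j^l,\beta_j^l)$ and
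\begin{align*}
\E y^1_iy^1_j&=\sigma_b^2+\sigma_1^2\alpha_0c_{ij},&\E y^{l+1}_iy^{l+1}_j&=\sigma_b^2+\sigma_{l+1}^2\alpha_l\E h^l_ih^l_j,\\
\E\beta^L_i\beta^L_j&=1,&\E\beta^{l-1}_i\beta^{l-1}_j&=\sigma_l^2\alpha_l\E\delta_i^l\delta_j^l .
\end{align*}
Then the following hold in probability.

(i) The empirical law of $(u(x_1),\dots,u(x_k))$ over layer $l$ converges to this Gaussian law, together with its second moments.

(ii) Consider words in $W$, $W^T$, the $p_l$, and diagonal matrices given by bounded Lipschitz functions of $(u(x_1),\dots,u(x_k))$ on a layer $l\ge1$. Their normalized traces converge to the traces of the same words in $W=\sum\sigma_lp_lwp_{l-1}$ and the algebra $\cD$ of bounded functions of the layer and the Gaussian vectors, with $w$ circular and free from $\cD$.
\end{lemma}

\begin{proof}
Given the layers below $l$, the values of $(y^l(x_j))_j$ at different neurons are i.i.d.\ Gaussian. The law of large numbers and induction give (i) for $y$.

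Let $P_l$ project on the span of the $h^{l-1}(x_j)$. Let $\mathcal F$ be generated by the inputs, the biases and the matrices $W^lP_l$. The forward signals are $\mathcal F$-measurable. Given the lower layers, $W^l(1-P_l)$ is independent of $W^lP_l$, and it has no effect on the forward signals. So, with independent copies $W'^l$ of $W^l$, the matrices
\[
\check W^l=W^l(1-P_l)+W'^lP_l
\]
have the laws of the $W^l$ and are independent of each other, of $a$ and of $\mathcal F$.

Define $\check\beta^l,\check\delta^l$ by the backward recursion with $\check W^l$ in place of $W^l$, keeping the same $y^l$. Given $\mathcal F$, $a$ and $\check W^{l+1},\dots,\check W^L$, the values of $(\check\beta^{l-1}(x_j))_j$ at different neurons are i.i.d.\ centered Gaussian. Downward induction gives (i) for $(y,\check\beta)$. Moreover
\[
\beta^{l-1}-\check\beta^{l-1}=(W^l)^T(\delta^l-\check\delta^l)+P_l(W^l-W'^l)^T\check\delta^l .
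\]
Condition on $\mathcal F$ and $W'^l$, and for $l<L$ also on $a,\check W^{l+2},\dots,\check W^L$. Then the matrix in the last term is fixed, with rank at most $k$ and norm $O_P(1)$. The coordinates of $\check\delta^l(x_j)$ are independent, bounded and symmetric. So this term has norm $O_P(1)$. By induction $|\beta^l-\check\beta^l|=O_P(1)$, which proves (i).

Now repeat the first construction from the top layer down. Let $P'_l$ project on the span of the $\check\delta^l(x_j)$, and put $\widehat W^l=(1-P'_l)\check W^l+P'_lW''^l$ with new copies $W''^l$. These matrices have the joint law of the $W^l$ and are independent of all $y$ and $\check\beta$. Each $W^l-\widehat W^l$ has rank at most $2k$ and norm $O_P(1)$. Hence replacing $(W,\beta)$ by $(\widehat W,\check\beta)$ changes a normalized trace by $o_P(1)$.

It remains to apply Voiculescu's theorem \cite{HP,MS}: an $N\times N$ matrix of i.i.d.\ $\mathcal N(0,1/N)$ entries, together with independent bounded diagonal matrices whose joint empirical law converges, converges in $*$-moments in probability to a circular element free from their limit.
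\end{proof}

Let $\xi,\xi'$ be independent standard Gaussian vectors in $\R^{n_0}$, and $\xi_s=s\xi+(1-s^2)^{1/2}\xi'$. For smooth $F_1,F_2$ with gradients of polynomial growth one has the interpolation identity \cite{NP}
\begin{equation}\label{cov}
\Cov(F_1(\xi),F_2(\xi))=\int_0^1\E\langle\nabla F_1(\xi),\nabla F_2(\xi_s)\rangle\,ds .
\end{equation}
It connects the covariance of the signals with Jacobians, and leads to the central lemma of the paper.

\begin{lemma}\label{l:cov}
Let $C_N$ be the covariance matrix of the clipped vector $z(\xi)$, given the network. Normalized traces of words in the $p_l$ and the four blocks of $C_N$ converge in probability to the traces of the same words in the $p_l$ and the blocks of $C$.
\end{lemma}

\begin{proof}
\emph{Step 1: Jacobians.} Let $J=\partial z/\partial x$, padded with zeros to a $2N\times2N$ matrix. Let $D$ be the $2\times2$ array of diagonal matrices equal to $\nabla\Phi(u)$ on layers $l\ge1$ and to $0$ on layer $0$. Then
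\begin{equation}\label{J}
J=e+D\bW J .
\end{equation}
The matrix $D\bW$ is strictly triangular in the order $h^0,\dots,h^L,\delta^L,\dots,\delta^0$. So $J$ is a polynomial in $D$ and $\bW$, and $\|J\|$ is bounded by a constant depending on $M$. By \eqref{cov},
\[
C_N=\int_0^1\E\{J(\xi)J(\xi_s)^T\}\,ds .
\]
Use an independent pair $(\xi,\xi_s)$, called a replica, for each occurrence of $C_N$ in a word. The trace becomes an average of bounded traces to which Lemma \ref{l:dec} applies. So its limit is the corresponding integral over the $s$ variables of traces in the algebra generated by $w$ and $\cD$.

Inputs from different replicas have $c_{ij}=0$. Induction in the recursions of Lemma \ref{l:dec}, upward for $y$ and then downward for $\beta$, shows that the limiting variables can be written as $\bar u+\tilde u$. Here $\bar u$ is common to all inputs, and the parts $\tilde u$ are independent of $\bar u$ and independent between replicas. The variances are those of \eqref{qr}. In particular $\cD_0\subset\cD$.

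\emph{Step 2: averaging over a replica.} Write $E_{\mathcal B}$ for the trace-preserving conditional expectation on a subalgebra $\mathcal B$. We use a standard property of free products \cite{NSS}. If $\cD'\subset\cD$ and $\cA'$ is generated by $w$ and $\cD'$, then $E_\cD=E_{\cD'}$ on $\cA'$, and $\cA'$ and $\cD$ are free with amalgamation over $\cD'$. Consequently
\begin{equation}\label{alt}
E_{\cA'}(a_0d_1a_1\cdots d_ja_j)=0,\qquad j\ge1,
\end{equation}
whenever $a_i\in\cA'$, $d_i\in\cD$, and $E_{\cD'}$ annihilates $d_1,\dots,d_j$ and $a_1,\dots,a_{j-1}$.

An element built from $\cA_0$ and one replica is a sum of an element of $\cA_0$ and of such words with $\cD'=\cD_0$. By independence, these words also satisfy the hypotheses of \eqref{alt} when $\cD'$ is generated by $\cD_0$ and all other replicas. Hence in a trace each replica may be averaged separately by $E_{\cA_0}$. Thus $C_N$ converges, jointly with $W$ and the $p_l$, to
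\[
C'=\int_0^1E_{\cA_0}(JJ_s^*)\,ds ,
\]
where $J,J_s$ solve \eqref{J} for the two inputs of one replica. The integrand is bounded and weakly continuous in $s$. It remains to show that $C'=C$.

\emph{Step 3: the form of $C'$.} Put $\tilde D=D-\bar D$ and $A=\bW R$. Then \eqref{J} gives
\[
J=R(e+X),\qquad X=\sum_{j\ge1}(\tilde DA)^je ,
\]
with a finite sum. We have $E_{\cD_0}\tilde D=0$, and we claim that $E_{\cD_0}A=0$.

Traces of words in $w,w^*$ and $\cD_0$ are sums over non-crossing pairings of $w$ with $w^*$. The words in $A^{hh}$ contain no $w^*$, those in $A^{\delta\delta}$ contain no $w$, and $A^{h\delta}=0$. In a word of $A^{\delta h}$, every $w^*$ stands to the left of every $w$, and the innermost two enclose $p_l\bar D^{\delta h}$ for some $l$. The only possible pairing is the nested one. It produces the factor
\[
\tau(p_l\bar D^{\delta h})=\alpha_l\,\E\varphi''(y)\,\E\chi(\beta)=0 .
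\]
This proves the claim.

By \eqref{alt}, $E_{\cA_0}X=0$. Next consider a word in an entry of $XX_s^*$. It alternates between centered elements of $\cD$ and of $\cA_0$, except for one element of $\cA_0$ in the middle. Split that element into its centered part and its expectation in $\cD_0$. The first part contributes $0$ by \eqref{alt}. The second merges with its two neighbours into an element of $\cD$, which we split in the same way, and so on outward. If the two halves have different lengths, what is finally left vanishes by \eqref{alt}. Otherwise it lies in $\cD_0$. Therefore
\[
C'=R(e+V')R^*
\]
for a matrix $V'$ over $\cD_0$ that vanishes on layer $0$.

\emph{Step 4: identification of $V'$.} Since $R=1+\bar DA$ and $E_{\cD_0}A=0$,
\begin{equation}\label{dg}
E_{\cD_0}C'=e+V'+\bar D\,E_{\cD_0}(\bW C'\bW^*)\bar D^T .
\end{equation}
Let $\Delta$ be the diagonal matrix with entries $\exp(i\langle v,u(\xi'')\rangle)$ on a layer $l\ge1$ and zero elsewhere, where $v\in\R^2$ and $\xi''$ is a new input. For $b,b'\in\{h,\delta\}$,
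\[
\E_{\xi''}N^{-1}\Tr\Delta C_N^{bb'}=\E_{\xi,\xi',\xi''}N^{-1}\sum_j\Delta_{jj}\,z_j^b(\xi)\big(z_j^{b'}(\xi)-z_j^{b'}(\xi')\big).
\]
Let $\bar\Delta\in\cD_0$ be the conditional mean of the limit of $\Delta$. It is a nonzero multiple of $p_l\exp(i\langle v,\bar u\rangle)$. By Steps 1 and 2, the left side tends to $\tau(\bar\Delta C'^{bb'})$. By Lemma \ref{l:dec}(i) and the bound $|z(\xi)|^2\lesssim N+|\xi|^2$, the right side tends to $\tau(\bar\Delta\,\widetilde\Cov(\Phi(u))^{bb'})$.

These exponentials span a dense subspace of $L^2$ on layer $l$. Hence $E_{\cD_0}C'=\widetilde\Cov\,\Phi(u)$ there. The same argument for $\bW C_N\bW^T=\Cov u(\xi)$ gives $E_{\cD_0}(\bW C'\bW^*)=\Cov\tilde u$. Now \eqref{dg} yields
\[
V'=\widetilde\Cov\,\Phi(u)-\bar D(\Cov\tilde u)\bar D^T .
\]
By Gaussian integration by parts this is $V$ of \eqref{DV}.
\end{proof}

The features are quadratic in $z$, so their covariance involves fourth moments. The next lemma shows that these obey the Wick rule with a sufficiently small error.

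\begin{lemma}\label{l:wick}
Let $Z=Z(\xi)\in\R^d$ be centered, continuously differentiable and $\Lambda$-Lipschitz, with covariance $\Gamma$. Then the tensor
\[
\mathsf k_{ijkl}=\E Z_iZ_jZ_kZ_l-\Gamma_{ij}\Gamma_{kl}-\Gamma_{ik}\Gamma_{jl}-\Gamma_{il}\Gamma_{jk}
\]
has Euclidean norm at most $6\Lambda^4d^{1/2}$.
\end{lemma}

\begin{proof}
Put $T=\int_0^1\nabla Z(\xi_s)\nabla Z(\xi)^Tds$. Then $\|T\|\le\Lambda^2$ and $\E T=\Gamma$. Apply \eqref{cov} to $Z_jZ_kZ_l$ and $Z_i$. It shows that $\mathsf k$ is a sum of three tensors, each equal up to a permutation of indices to $\E\{T_{ij}(Z_kZ_l-\Gamma_{kl})\}$. For any matrix $A$, the Gaussian Poincar\'e inequality gives
\[
\Var(Z^TAZ)\le\Lambda^2\,\E|(A+A^T)Z|^2\le4\Lambda^4\|A\|_{HS}^2 .
\]
Pair one of the three tensors with a unit tensor, viewed as a family of matrices $A^{ij}$. By the Schwarz inequality the result is at most
\[
(\E\|T\|_{HS}^2)^{1/2}\Big(\sum_{i,j}\Var(Z^TA^{ij}Z)\Big)^{1/2}\le2\Lambda^4d^{1/2}.\qedhere
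\]
\end{proof}

We can now return to the original network and to inputs on the sphere.

\begin{lemma}\label{l:spec}
The measures $\nu_N$ and $\pi_N$ converge weakly in probability to probability measures satisfying \eqref{nu} and \eqref{pi}. For independent uniform $x,x'$, the overlap $N^{-1}\langle\delta^1(x),\delta^1(x')\rangle$ tends in probability to $\varrho=\alpha_1\E(\widetilde\E\delta)^2$, evaluated on layer $1$.
\end{lemma}

\begin{proof}
Write $x=n_0^{1/2}\xi/|\xi|$, and regard $L^2$ of the sphere as a subspace of the Gaussian $L^2$. For $0\le Q\le1$ put $\mathfrak t(Q,\Psi)=\Tr Q\cK(\cK+\kappa)^{-1}$, where $\cK=\Psi\Psi^*$. The first moments of $\nu_N$ and $\pi_N$ are $\lesssim N^{-2}\Tr\Sigma\lesssim1$. So it suffices to find the limits of $N^{-2}\mathfrak t(1,\Psi)$ and $N^{-2}\mathfrak t(Q_2,\Psi)$ for each $\kappa>0$. The resolvent identity gives
\begin{equation}\label{stab}
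|\mathfrak t(Q,\Psi)-\mathfrak t(Q,\Psi')|\le\min\big\{2\operatorname{rank}(\Psi-\Psi'),\ \kappa^{-1}\|\Psi\Psi^*-\Psi'\Psi'^*\|_1\big\}.
\end{equation}

\emph{Step 1: clipping and centering.} For each layer,
\[
|\delta^l-\delta^l_M|\lesssim|\beta^l-\beta_M^l|+|\beta_M^l-\chi(\beta_M^l)| .
\]
The variances in \eqref{qr} are bounded uniformly in $M$. Downward induction and Lemma \ref{l:dec}(i) therefore give
\begin{equation}\label{clip}
N^{-1}\E_x|z(x)-z_M(x)|^2\le\epsilon_M+o_P(1),\qquad \epsilon_M\to0\ \text{ as }M\to\infty .
\end{equation}
The clipped variances converge to the unclipped ones. So \eqref{clip} and Lemma \ref{l:dec}(i) prove the assertion about the overlap.

For fixed $M$ we also have $\E|z_M(x)-z_M(\xi)|^4=O(1)$, since $z_M$ is Lipschitz. Let $\Psi_M$ be built from $z_M(\xi)$ by \eqref{psi}. Then $\|\Psi-\Psi_M\|_{HS}^2\lesssim(\epsilon_M+o_P(1))N^2$, and both operators have Hilbert--Schmidt norm $\lesssim N$ uniformly in $M$.

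Let $\Psi^\circ$ be built from the centered vector $z_M(\xi)-\E z_M(\xi)$, keeping only the tensor blocks of \eqref{psi}. Then $\Psi_M-\Psi^\circ$ has rank $O(N)$. By \eqref{stab}, replacing $\Psi$ by $\Psi^\circ$ changes $N^{-2}\mathfrak t$ by $O(\epsilon_M^{1/2})+o_P(1)$.

We may also replace $Q_2$ by the projection $Q^\circ$ on the second Wiener chaos. Indeed, if $Y_j$ is an orthonormal basis of $H_2$, then the functions $Y_j(x)|\xi|^2/(\E|\xi|^4)^{1/2}$ and one radial function form an orthonormal basis of that chaos. These functions are within $O(N^{-1/2})$ of the $Y_j$. Hence $\|Q_2-Q^\circ\|_1\lesssim N^{3/2}$.

\emph{Step 2: the Wick rule.} In this step constants depend on $M$. We have $\|C_N\|\lesssim1$. By Lemma \ref{l:wick}, the matrix $\Sigma^\circ=\Psi^{\circ*}\Psi^\circ$ is the sum of $S(C_N)$, a rank-one matrix of trace $O(N)$, and a matrix of Hilbert--Schmidt norm $O(N^{1/2})$. Its size is $O(N^2)$, so
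\begin{equation}\label{w1}
\|\Sigma^\circ-S(C_N)\|_1\lesssim N^{3/2}.
\end{equation}
The projection of a function $F$ on the second chaos has coefficients $\frac12\E F(\xi\xi^T-1)$. Since $\xi=h^0$ is itself a part of $z$, Lemma \ref{l:wick} applies to these coefficients too. Up to an error of Hilbert--Schmidt norm $O(N^{1/2})$, they are the same for $\Psi^\circ$ as for the tensor features of the Gaussian vector $C_Ne\,\xi$ (with $\xi$ padded by zeros). That vector has covariance $C_NeC_N$, so its centered tensor features have covariance $S(C_NeC_N)$. Therefore
\begin{equation}\label{w2}
\|\Psi^{\circ*}Q^\circ\Psi^\circ-S(C_NeC_N)\|_1\lesssim N^{3/2}.
\end{equation}

\emph{Step 3: the limit.} We have $\mathfrak t(Q,\Psi^\circ)=\Tr\Psi^{\circ*}Q\Psi^\circ(\Sigma^\circ+\kappa)^{-1}$. By \eqref{w1} and \eqref{w2}, the two traces that we need equal, up to $O(N^{3/2})$,
\[
\Tr S(C_N)(S(C_N)+\kappa)^{-1}\quad\text{and}\quad\Tr S(C_NeC_N)(S(C_N)+\kappa)^{-1}.
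\]
Approximate the resolvent uniformly by polynomials. Every resulting term has the form $A\otimes B$ or $(A\otimes B)\mathsf F$, with $A,B$ words in the $p_l$ and the blocks of $C_N$. Now $\Tr(A\otimes B)=\Tr A\Tr B$, while $\Tr(A\otimes B)\mathsf F=\Tr AB=O(N)$. By Lemma \ref{l:cov}, the two traces divided by $N^2$ converge to the traces in \eqref{nu} and \eqref{pi}, with $C_M$ in place of $C$.

Finally let $M\to\infty$. Realize the variables $\bar u$ for all $M$ as multiples of the same standard Gaussian variables. Then $\bar D_M\to\bar D$ and $V_M\to V$ in every $L^p$, $p<\infty$, by dominated convergence. By H\"older's inequality, $S(C_M)\to S(C)$ and $S(C_MeC_M)\to S(CeC)$ in $L^2(\widehat\tau)$. The resolvents then converge in $L^2(\widehat\tau)$ as well. It remains to note that $P/N^2\to\widehat\tau(\Pi)$ and $\dim H_2/N^2\to\alpha_0^2/2$.
\end{proof}

The next lemma checks the hypothesis of Theorem \ref{t:ridge}. It concerns the features without clipping.

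\begin{lemma}\label{l:conc}
With probability tending to $1$ over the network, $\psi(x)$ satisfies \eqref{qf} for all symmetric $A$ with $\|A\|\le1$.
\end{lemma}

\begin{proof}
Fix $x$. Call an event overwhelming if its complement in $\Omega_N$ has probability $O(N^{-j})$ for every $j$. If $|h^{l-1}|^2\asymp N$, the coordinates of $y^l$ are conditionally i.i.d.\ Gaussian with variance of order $1$. By induction, the bounds $|h^l|^2\asymp N$ and $\max_i|h_i^l|\lesssim\log N$, $l\ge1$, are overwhelming.

For $2\le l\le L$ let $P_l$ project on $h^{l-1}$, and write
\[
\beta^{l-1}=P_l(W^l)^T\delta^l+(1-P_l)(W^l)^T\delta^l .
\]
The coordinates of the first term are $\lesssim N^{1/2}|h^{l-1}_i|/|h^{l-1}|\lesssim\log N$. Given $W^lP_l$ and the other parameters, $\delta^l$ is fixed. The second term is then centered Gaussian, with covariance at most $\sigma_l^2|\delta^l|^2/N$. Also $\beta^L=a$ is standard Gaussian. So the bound $\max_{l\ge1}\max_i|\beta^l_i|\le N^{1/8}$ is overwhelming.

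By Fubini's theorem and Markov's inequality, with probability tending to $1$ the set $\mathcal G$ of inputs obeying this bound has measure at least $1-N^{-10}$. For $x,x'\in\mathcal G$ we use
\[
\delta^l(x)-\delta^l(x')=\big(\varphi'(y^l(x))-\varphi'(y^l(x'))\big)\beta^l(x)+\varphi'(y^l(x'))\big(\beta^l(x)-\beta^l(x')\big).
\]
It gives $|z(x)-z(x')|\lesssim N^{1/8}|x-x'|$. Hence $m^{-1}\psi^TA\psi$ is bounded on the sphere and $O(N^{-3/8})$-Lipschitz on $\mathcal G$. Extend it from $\mathcal G$ to the sphere with the same two bounds; this changes its mean by $O(N^{-10})$. By L\'evy's concentration inequality \cite{Me}, the extension deviates from its mean by more than $m^{-1/8}/2$ with probability at most $2\exp(-cN^{1/4})$. Since $m\asymp N^2$, this proves \eqref{qf}.
\end{proof}

The last lemma says that only a vanishing fraction of the parameters is redundant. This is what places the peak at $\rho=1$.

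\begin{lemma}\label{l:atom}
Under the assumptions of Theorem \ref{t:main}, $\varrho>0$ and $\nu(\{0\})=0$.
\end{lemma}

\begin{proof}
Since $\varphi$ is not constant, $\tilde q_l>0$ for all $l$. Next, $\widetilde\E\delta=\bar\beta\,\widetilde\E\varphi'(y)$, and $\widetilde\E\varphi'(y)$ is not almost surely zero. This is clear for monotone $\varphi$. For $\sigma_b>0$ it holds because $\bar q_l>0$ and Gaussian convolution is injective. By \eqref{qr}, all $\bar r_l$ and $\varrho$ are positive.

We claim that $V$ is positive definite on layers $l\ge1$ whenever $\bar\beta\ne0$, hence almost surely. Suppose that $(v_1,v_2)\neq0$ is in its kernel. Then $v_1\varphi(y)+v_2\varphi'(y)\beta$ is affine on the support of $\tilde u$. Setting $\tilde\beta=0$, we see that $v_1\varphi'+v_2\bar\beta\varphi''$ is constant on $\R$. Every bounded solution $\varphi'$ of such an equation is constant. This contradicts the assumption that $\varphi$ is not affine.

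Put $e_+=\diag(1,1-p_0)$. In the corner cut out by $e_+$, the operator $e+V$ is thus injective. The operator $Re_+=e_+Re_+$ is invertible there, in the algebra of affiliated operators, with inverse $(1-\bar D\bW)e_+$. By \eqref{C}, $C$ is injective in this corner. Hence $C\otimes C$ is injective on the range of $e_+\otimes e_+$.

Let $\iota$ be the column indexed by $\{h,\delta\}^2$ with entries $2^{-1/2}\Pi$ at $(\delta,h)$, $2^{-1/2}\mathsf F\Pi$ at $(h,\delta)$, and $0$ elsewhere. Then
\begin{equation}\label{comp}
\iota^*\iota=\Pi,\qquad (e_+\otimes e_+)\iota=\iota,\qquad S(C)=\iota^*(C\otimes C)\iota .
\end{equation}
If a projection $q\le\Pi$ satisfies $S(C)q=0$, then $(C\otimes C)^{1/2}\iota q=0$, and so $q=0$. By \eqref{nu}, $\nu$ is the spectral distribution of $S(C)$ in the corner $\Pi$. Hence it has no atom at $0$.
\end{proof}

\end{document}
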